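\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Quasi-collision chaos in the 3-centre problem:\\ the full range of positions and energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar 3-centre problem with a weak third centre $C$. Dimare found hyperbolic sets of almost collision orbits under three assumptions: the primaries are equal, $C$ lies in a certain dense open set, and the energy is negative and close to zero. We remove all three. Such sets exist for arbitrary primaries, for every position of $C$, and for every negative energy at which $C$ is interior to the Hill region of the primaries. Including non-negative energies, we determine exactly the parameters for which chains of collision arcs exist. The bound on the third intensity is locally uniform in all the parameters. We also show that the exceptional set in Dimare's theorem can be reduced to the midpoint of the primaries, which for some classes of orbits cannot be removed. The main tool is the absence of focusing in the regularised 2-centre problem.

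\medskip\noindent
{\bf keywords:} Centre problem, Collision chains, Shadowing, Topological entropy.
\end{abstract}

\section{Introduction}
A particle moves in a plane, attracted by three fixed Newtonian centres. Two of them, the primaries, have intensities $a_1,a_2>0$ and lie at $C_1=(1,0)$, $C_2=(-1,0)$. The third has a small intensity $\eps>0$ and lies at a point $C$ of $M=\R^2\setminus\{C_1,C_2\}$. With $z=x+iy$, the Lagrangian and the Hamiltonian are
\[
L_\eps=\tfrac12|\dot z|^2-W-\eps V,\qquad H_\eps=\tfrac12|\dot z|^2+W+\eps V,
\]
where
\[
W(z)=-\frac{a_1}{|z-C_1|}-\frac{a_2}{|z-C_2|},\qquad V(z)=-\frac1{|z-C|}.
\]
The system $(L_0)$ is Euler's integrable 2-centre problem. We look for chaotic trajectories on a level $\{H_\eps=E\}$ which return again and again to a distance of order $\eps$ from $C$.

For $E>0$ the $n$-centre problem with $n\ge3$ is non-integrable and has positive topological entropy \cite{Bol,KK}. The reason is topological, and the argument also works in a geodesically convex domain containing three centres; see \cite{BK}, and \cite{BC} for recent developments.

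For $E<0$ the Jacobi metric degenerates on the boundary of the Hill region, and less is known. Bolotin and Negrini \cite{BN1} obtained chaos for a distant third centre and small $|E|$. Soave and Terracini \cite{ST} constructed symbolic dynamics for arbitrary centres, again for small $|E|$; see \cite{BCT} for anisotropic potentials.

The closest work is that of Dimare \cite{Di}. She takes $a_1=a_2$ and fixes a finite set $I$ of classes of periodic orbits of $(L_0)$. For $C$ in a dense open set $X_I$ and for small $|E|$, she forms chains of arcs of these orbits through $C$, and applies the shadowing theorem of Bolotin and MacKay \cite{BM1,BM2}. Whether the exceptional set of positions can be reduced is left open there.

We prove that hyperbolic sets of quasi-collision trajectories exist for all $a_1,a_2$, all $C$, and all $E\in(W(C),0)$. The lower bound is sharp for collision chains. Since $W(C)\to-\infty$ as $C$ approaches a primary, arbitrarily low energies occur. In particular $E$ may lie below the critical value $-(\sqrt{a_1}+\sqrt{a_2})^2/2$ of $W$. The component of the Hill region in which the chaos takes place then contains only two of the three centres. We also treat $E\ge0$, and we find the largest possible set $X_I$. Our results do not decide whether some other mechanism produces chaos when $E\le W(C)$, and they do not concern large $\eps$.

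As in \cite{Di}, we use periodic orbits of the regularised 2-centre problem through $C$. These may hit a primary, or return to $C$ early along a degenerate arc. In \cite{Di} the first event is avoided by moving $C$. Here $C$ and $E$ stay fixed and we vary the class. We show that if too many classes were unusable, a one-parameter family of orbits from $C$ would focus at a point. By analyticity all orbits through $C$ would then be periodic, which contradicts the twist of the 2-centre problem.

Section~\ref{s:def} contains the statements. In Section~\ref{s:reg} we separate the 2-centre problem and compute its periods. The collision arcs are constructed in Section~\ref{s:arcs}. In Section~\ref{s:nondeg} we check nondegeneracy and direction change, and prove the main theorems. The appendices deal with shadowing and entropy.

\section{Definitions and main theorems}\label{s:def}
Write $p=(a_1,a_2,C,E)$. A \emph{collision arc} is a solution $\gamma:[0,T]\to M$ of $(L_0)$, of energy $E$, which is at $C$ exactly for $t=0$ and $t=T$. Let $E>W(C)$, and let $z(t,\alpha)$ be the solution of energy $E$ that leaves $C$ in the direction $\alpha$. The arc $\gamma=z(\cdot,\alpha_0)$ is \emph{nondegenerate} if $(t,\alpha)\mapsto z(t,\alpha)$ has nonzero Jacobian at $(T,\alpha_0)$. This is the condition checked in \cite{Di}. A nondegenerate arc persists when $p$ varies slightly.

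We say that $\gamma_{k'}$ \emph{may follow} $\gamma_k$ if the direction changes:
\[
\dot\gamma_k(T_k)\ne\pm\dot\gamma_{k'}(0).
\]
A \emph{collision chain} is a sequence $(\gamma_{k_i})_{i\in\Z}$ in which each arc may follow the preceding one. The chains formed from a finite set of arcs, with the shift, are a topological Markov chain.

\begin{theorem}[after Bolotin and MacKay]\label{t:shadow}
Let $K$ be a finite set of nondegenerate collision arcs for the parameter $p_0$. There are $\eps_0,B>0$ and a neighbourhood of $p_0$ such that, for $p$ in this neighbourhood and $0<\eps<\eps_0$, the following holds.
\begin{itemize}
\item[i)] To each chain $(\gamma_{k_i})$ in $K$ correspond a trajectory $\gamma:\R\to M$ of $(L_\eps)$ of energy $E$ and times $t_i$, with $B^{-1}\le t_{i+1}-t_i\le B$. The piece $\gamma([t_i,t_{i+1}])$ lies within $B\eps$ of the continuation of $\gamma_{k_i}$ to $p$. Moreover $|\gamma(t_i)-C|\le B\eps$, and $|\gamma(t)-C|\ge\eps/B$ for all $t$.
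\item[ii)] These trajectories form a compact, uniformly hyperbolic invariant set. Its Poincar\'e map is conjugate to the Markov chain and has Lyapunov exponents of order $\log\eps^{-1}$.
\end{itemize}
\end{theorem}

For fixed $p$ and arcs inside $\{W<E\}$ this is due to Bolotin and MacKay \cite{BM1,BM2}. We need uniformity in $p$, and we allow arcs which touch $\{W=E\}$, so we give a proof in Appendix~\ref{a:shadow}.

Suppose that the two elliptic coordinates of a periodic orbit of $(L_0)$ perform non-constant motions, of periods $T_1,T_2$ in the regularised time (Section~\ref{s:reg}). The \emph{class} of the orbit is $q=T_2/T_1\in\Q^+$. A finite set $I\subset\Q^+$ is \emph{realised} at $p$ if there are finitely many nondegenerate collision arcs, each a piece of a periodic orbit of $(L_0)$ with class in $I$, such that every element of $I^\Z$ is the sequence of classes of a chain.

By Theorem~\ref{t:shadow}, if $I$ is realised then for small $\eps$ every such sequence is shadowed by a quasi-collision trajectory in a uniformly hyperbolic set. This is the conclusion of \cite[Theorem~3]{Di}, obtained there for $a_1=a_2$, $C\in X_I$ and $-E_0(C,I)<E<0$.

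\begin{theorem}\label{t:main}
Let $a_1,a_2>0$, $C\in M$ and $E\in\R$.
\begin{itemize}
\item[i)] If $W(C)<E<0$, there is a set $\mathcal R\subset\Q^+$, dense in some interval, all of whose finite non-empty subsets $I$ are realised. The corresponding Markov chain has entropy $\log(4|I|-2)$.
\item[ii)] If $E\ge0$ and $C$ is not on the segment $[C_1,C_2]$, there are infinitely many nondegenerate collision arcs, and all sequences of them are chains.
\item[iii)] In all other cases there is no collision chain.
\end{itemize}
Thus in cases (i) and (ii), for any $N$ and all sufficiently small $\eps>0$, the level $\{H_\eps=E\}$ contains a uniformly hyperbolic set of quasi-collision trajectories whose Poincar\'e map has entropy at least $\log N$.
\end{theorem}

When the classes are prescribed in advance, as in \cite{Di}, the answer is the following. Rationals are always written in lowest terms.

\begin{theorem}\label{t:classes}
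Let $a_1=a_2$, let $I\subset\Q^+$ be finite, and let $C\in M$. If $C\ne(0,0)$, or if all elements of $I$ have odd numerator, then there is $E_0>0$ such that $I$ is realised for every $E\in(-E_0,0)$. Otherwise $I$ is not realised at any negative energy.
\end{theorem}

The parameters in (i) and (ii) form an open set $\mathcal A$. Uniformity on $\mathcal A$ gives a statement about a single mechanical system on a whole half-line of energies.

\begin{corollary}\label{c:entropy}
\begin{itemize}
\item[i)] For $p$ in a compact subset of $\mathcal A$ and fixed $N\ge2$, the bound on $\eps$ in Theorem~\ref{t:main} can be chosen independent of $p$. The entropy of the flow on the hyperbolic set has a positive lower bound independent of $p$ and $\eps$.
\item[ii)] For all $a_1,a_2>0$, $C\in M$ and $\eta>0$ there is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$, then every level $\{H_\eps=E\}$ with $E\ge W(C)+\eta$ contains a compact collision-free invariant set of positive topological entropy.
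\end{itemize}
\end{corollary}

\section{The regularised 2-centre problem}\label{s:reg}
\subsection{Regularisation}
Put $z=\cosh(\xi+i\phi)$, with $(\xi,\phi)\in\R\times S^1$, and $dt=\rho\,d\tau$, with $\rho=\cosh^2\xi-\cos^2\phi$. The primaries are $(0,0)$ and $(0,\pi)$. The centre $C$ has two preimages $\pm A$, where $A=(\xi_0,\phi_0)$. Let $\mu=a_1+a_2$, $\delta=a_1-a_2$, and
\[
f(\xi)=\mu\cosh\xi+E\cosh^2\xi,\qquad h(\phi)=\delta\cos\phi-E\cos^2\phi .
\]
Then $U:=\rho(E-W)=f+h$, and $U>0$ at the primaries. Solutions of $(L_0)$ of energy $E$ become solutions of the analytic system $\xi''=f'(\xi)$, $\phi''=h'(\phi)$ satisfying
\begin{equation}\label{sep}
\tfrac12\xi'^2=f(\xi)-g,\qquad \tfrac12\phi'^2=g+h(\phi)
\end{equation}
for some constant $g$. Primes on $\xi,\phi$ denote $\tau$-derivatives.

\subsection{The separated motions}
We have $f'(\xi)=\sinh\xi\,(\mu+2E\cosh\xi)$. With $c=\cos\phi$ we also have
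\[
U(0,\phi)=\tfrac12a_1(1+c)^2+\tfrac12a_2(1-c)^2+(E+\tfrac\mu2)(1-c^2).
\]
Two facts follow.
\begin{itemize}
\item[(F1)] If $E\ge-\mu/2$, then $f(0)+h(\phi)>0$ for all $\phi$, and $f\ge f(0)$ at every critical point of $f$.
\item[(F2)] If $E<-\mu/2$, the only critical point of $f$ is a nondegenerate maximum at $0$.
\end{itemize}

From now until the end of Subsection~\ref{ss:dir} we assume $W(C)<E<0$. We call $g$ \emph{regular} if $-g$ is not a critical value of $h$ and
\[
-h(\phi_0)<g<\min\{f(\xi_0),f(0)\}.
\]
Regular values exist. Indeed $-h(\phi_0)<f(\xi_0)$ because $E>W(C)$, and then $-h(\phi_0)<f(0)$ by (F1) or (F2).

A regular $g$ determines four solutions through $A$, with velocities $(\pm\xi_0',\pm\phi_0')$, where $\xi_0'\phi_0'\ne0$. Since $f$ is concave in $\cosh\xi$, the coordinate $\xi$ oscillates symmetrically about $0$, with some period $T_1$. Since $h$ is convex in $\cos\phi$, the coordinate $\phi$ either \emph{rotates}, or \emph{librates} symmetrically about $\phi_c\in\{0,\pi\}$; let $T_2$ be its period. In the rotating case put $\phi_c=0$. The periods are analytic in $g$, and the solutions are periodic exactly when $q(g)=T_2/T_1$ is rational.

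\subsection{Periods and twist}
Formulae of the following type, and the monotonicity of $q$, are due to Dullin and Montgomery \cite{DM} and Pinzari \cite{Pi}. We derive the little that we need. Set
\[
\mathcal T(\nu)=4\int_0^\infty\frac{ds}{\sqrt{(s^2-2E)(s^2-2g)+\nu^2}} .
\]

\begin{lemma}\label{l:twist}
We have $T_1=\mathcal T(\mu)$, and $T_2=\mathcal T(\delta)$ if $\phi$ librates. If $\phi$ rotates, then $dT_1/dg>0>dT_2/dg$. In both cases $q$ is not constant on any interval of regular values.
\end{lemma}
\begin{proof}
Put $w=\tanh(\xi/2)$ and $\nu=\mu$. For a libration put instead $w=\tan((\phi-\phi_c)/2)$ and $\nu=\delta$. Then \eqref{sep} becomes
\[
2w'^2=d_0+2bw^2-d_4w^4,\qquad d_0>0,\quad b=g+E,\quad d_0d_4=\nu^2-(g-E)^2 .
\]
In a quarter of the period $w$ increases from $0$ to the least positive root $w_+$ of the right-hand side, and this root is simple. Meanwhile $s=w'/w$ goes from $+\infty$ to $0$, and
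\[
s'=-\tfrac12(d_0w^{-2}+d_4w^2),\qquad s'^2=(s^2-b)^2+d_0d_4=(s^2-2E)(s^2-2g)+\nu^2 .
\]
We have $s'<0$ on $(0,w_+]$. This is clear if $d_4\ge0$. If $d_4<0$, it holds because $w_+^2$ is the smaller of two roots with product $d_0/|d_4|$. The formulae follow.

The radicand in $\mathcal T$ decreases as $g$ grows, so $dT_1/dg>0$. For a rotation, $T_2=\int_0^{2\pi}(2(g+h))^{-1/2}d\phi$ has negative derivative.

For a libration, $q=\mathcal T(\delta)/\mathcal T(\mu)>1$, because $|\delta|<\mu$. The radicands stay positive as $g$ decreases, so this quotient continues analytically to all smaller $g$. As $g\to-\infty$ both radicands exceed $4Eg\to+\infty$, while their difference is constant. Hence the quotient tends to $1$, and it is not constant.
\end{proof}

We fix a compact interval $G$ of regular values on which $dq/dg\ne0$.

\section{Construction of the collision arcs}\label{s:arcs}
\subsection{Absence of focusing}
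Let $r(\tau,\alpha)$ be the solution of the regularised problem that leaves $A$ in the direction $\alpha\in\R$. The continuation argument below is familiar for geodesic loops of analytic metrics; see for instance \cite{SZ}. Here the energy level may contain an equilibrium, which requires some care.

\begin{lemma}\label{l:focus}
Let $A_1\in\R\times S^1$ satisfy $U(A_1)>0$. There is no interval with an analytic function $\tau(\alpha)\ne0$ on it such that $r(\tau(\alpha),\alpha)\equiv A_1$.
\end{lemma}
\begin{proof}
Suppose there is. By reversibility we may take $\tau(\alpha)>0$. The action $\sigma(\tau,\alpha)=\int_0^\tau|r'|^2$ is analytic, and strictly increasing in $\tau$. The end points and the energy are fixed, so by the first variation formula $\sigma(\tau(\alpha),\alpha)$ is a constant $L>0$.

Extend the identity to a maximal open interval, and suppose that this has a finite end point $\alpha_*$. We claim that $\tau(\alpha)$ is bounded as $\alpha\to\alpha_*$. This is clear if $\sigma(+\infty,\alpha_*)>L$.

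Otherwise the orbit $\alpha_*$ has finite action. The energy level is compact, so the velocity tends to zero and the orbit accumulates at an equilibrium, where $U=f'=0$. By (F1), $E<-\mu/2$. By (F2), every motion of $\xi$ is periodic or constant, so $\xi\equiv0$ along this orbit. Thus $\xi_0=0$, and the amplitude of $\xi$ tends to zero as $\alpha\to\alpha_*$. Therefore $A_1$ also lies on $\xi=0$. So for $\alpha$ near $\alpha_*$, $\tau(\alpha)$ is a fixed multiple of the half-period of $\xi$. This is bounded by (F2), and the claim is proved.

A limit value $\tau_*$ of $\tau(\alpha)$ satisfies $r(\tau_*,\alpha_*)=A_1$ and $\sigma(\tau_*,\alpha_*)=L$. At this point $\partial_\tau\sigma=2U(A_1)>0$. Hence the equation $\sigma=L$ continues $\tau(\alpha)$ analytically across $\alpha_*$, and the identity persists. This contradicts maximality. So \emph{every} orbit leaving $A$ is at $A_1$ when its action equals $L$.

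The final velocity determines the initial one, as we see by following the orbit backwards for action $L$. We thus have a continuous injection from the circle of velocities at $A$ to the circle of velocities at $A_1$, and such a map is onto. By reversibility, every orbit leaving $A_1$ is at $A$ after action $L$. Hence every orbit through $A$ returns to $A$ infinitely often. At most four velocities at $A$ share a value of $g$, so the orbit is periodic. Then $q(g)$ is rational for all $g\in G$, which is false.
\end{proof}

\subsection{Periodic orbits that miss the primaries}
For regular $g$, let $X(\tau)$ and $\Phi(\tau)$ solve \eqref{sep} with $X(0)=0$, $\Phi(0)=\phi_c$ and positive initial velocities. Take $|\phi_0-\phi_c|\le\pi$ and define the analytic functions
\[
Q(g)=\int_0^{\xi_0}\frac{d\xi}{\sqrt{2(f-g)}},\qquad P(g)=\int_{\phi_c}^{\phi_0}\frac{d\phi}{\sqrt{2(g+h)}} .
\]
The four solutions through $A$ are
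\begin{equation}\label{four}
\bigl(\pm X(\tau\pm Q),\ \Phi(\tau+P)\bigr),
\end{equation}
with equal signs, and their time reversals.

Now $X=0$ exactly on $\frac12T_1\Z$, and $\Phi\in\pi\Z$ exactly on $\frac12T_2\Z$. So \eqref{four} meets a primary if and only if $\pm Q-P\in\frac12T_1\Z+\frac12T_2\Z$. For $q=m/n$ this reads
\begin{equation}\label{hit}
nF_\pm\in\Z,\qquad F_\pm=\frac{2(\pm Q-P)}{T_1}.
\end{equation}
We regard $F_\pm$ as analytic functions of $q\in q(G)$.

\begin{proposition}\label{p:miss}
The rationals $q\in q(G)$ for which none of the four solutions meets a primary are dense in $q(G)$.
\end{proposition}
\begin{proof}
Suppose first that $F_\pm\equiv k+lq$ for one of the signs, with $k,l\in\Z$. Then \eqref{four} is at a fixed primary at the time
\[
\tau(g)=\mp Q+\tfrac12kT_1=-P-\tfrac12lT_2 ,
\]
which is nonzero because $C$ is not a primary. Since $g$ is an analytic local coordinate on the circle of directions at $A$, this contradicts Lemma~\ref{l:focus}.

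Any subinterval of $q(G)$ contains a compact interval $J$ on which each of $F_+,F_-$ is either affine or has nowhere vanishing second derivative. Consider all integer points $(m,n)$, coprime or not, with $N\le n\le2N$ and $m/n\in J$. Call such a point \emph{bad} for $F\in\{F_+,F_-\}$ if $nF(m/n)\in\Z$. We estimate the proportion of bad points as $N\to\infty$.

If $F''\ne0$ we use Jarn\'ik's argument \cite{Ja}. Three bad points with the same $n$ and $m_1<m_2<m_3$ give three integer points on the graph of $x\mapsto nF(x/n)$. They span a triangle whose area is at least $1/2$ and is $O((m_3-m_1)^3/n)$. Hence $m_3-m_1\ge cn^{1/3}$, with $c>0$ independent of $n$, and the proportion tends to zero.

If $F=u+vq$, the bad points are those in the subgroup $\{nu+mv\in\Z\}$ of $\Z^2$. This subgroup is proper, by the first paragraph. The proportion tends to the reciprocal of its index, or to zero if the index is infinite. The union of two proper subgroups has density at most $5/6$: it is at most $3/4$ if both have index $2$, and at most $1/2+1/3$ otherwise.

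So some point $(m,n)$ is bad for neither function. The same is true after dividing $m$ and $n$ by their greatest common divisor. By \eqref{hit}, the rational $m/n\in J$ has the required property.
\end{proof}

\subsection{Early returns}\label{ss:early}
Each of the periodic solutions just found gives a collision arc, obtained by stopping at its first return to $C$, that is, to $A$ or $-A$. This may happen before a full period has elapsed. We therefore describe all the returns.

Along \eqref{four}, $|\xi|=|\xi_0|$ exactly when
\begin{equation}\label{ret}
\tau\in\{0,\mp2Q\}+\tfrac12T_1\Z .
\end{equation}
Similarly, $\phi\in\{\phi_0,-\phi_0\}$ exactly when $\tau\in\{0,-2P\}+T_2\Z$ for a rotation, and when $\tau\in\{0,-2P\}+\frac12T_2\Z$ for a libration. At these times $\xi'\ne0$, respectively $\phi'\ne0$.

Consequently, for any of the four solutions, a return is a coincidence $t_1(g)=t_2(g)$ of two analytic functions
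\begin{equation}\label{branch}
t_1=b_1+\tfrac12kT_1,\qquad t_2=b_2+\tfrac12lT_2 ,
\end{equation}
where $k,l\in\Z$, $b_1\in\{0,\pm2Q\}$ and $b_2\in\{0,\pm2P\}$. The values $\xi(t_1(g))$ and $\phi(t_2(g))$ do not depend on $g$.

\section{Nondegeneracy, direction change and proofs}\label{s:nondeg}
\subsection{Nondegeneracy}
Consider a collision arc, of any energy, with $\xi'\phi'\ne0$ at both ends. Use $g$ as a coordinate for the initial direction. Let $t_1(g)$ and $t_2(g)$ be the times, near the final one, at which $\xi$ and $\phi$ take their final values. At the end point, $\partial_g\xi=-\xi'\,dt_1/dg$ and $\partial_g\phi=-\phi'\,dt_2/dg$. So the Jacobian of $(\tau,g)\mapsto(\xi,\phi)$ is $\xi'\phi'\,d(t_1-t_2)/dg$. The changes of time and of coordinates are local diffeomorphisms there. Hence the arc is nondegenerate if and only if
\begin{equation}\label{nd}
\frac{d}{dg}(t_1-t_2)\ne0 .
\end{equation}

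\begin{proposition}\label{p:nd}
For all but finitely many $g\in G$, every return to $C$ of each of the four solutions satisfies \eqref{nd}.
\end{proposition}
\begin{proof}
For a return at time $\tau>0$, the integers in \eqref{branch} satisfy $k/2=\tau/T_1+O(1)$ and $l/2=\tau/T_2+O(1)$, uniformly on $G$. Therefore
\[
\frac{d}{dg}(t_1-t_2)=-\tau\,\frac{d\log q}{dg}+O(1),
\]
which is nonzero when $\tau$ exceeds some $\tau_0$.

The returns with $\tau\le\tau_0$ involve only finitely many pairs $(t_1,t_2)$. For none of them is $t_1\equiv t_2$, by Lemma~\ref{l:focus} with $A_1=\pm A$. So each of these analytic functions $t_1-t_2$ has finitely many zeros in $G$, and we discard them.
\end{proof}

\subsection{Direction change}\label{ss:dir}
\begin{lemma}\label{l:dir}
Let $I\subset\Q^+$ be finite and non-empty. Suppose that each $q\in I$ equals $q(g)$ for a regular $g$ whose four solutions miss the primaries and have nondegenerate first returns. Then $I$ is realised, and the Markov chain on these $4|I|$ arcs has entropy $\log(4|I|-2)$.
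\end{lemma}
\begin{proof}
We have $\dot z=\rho^{-1}\sinh(\xi+i\phi)(\xi'+i\phi')$, and $\sinh$ is odd. So the four velocities $(\pm\xi_0',\pm\phi_0')$ give the same four Cartesian velocities at $A$ and at $-A$. They lie on two distinct lines, and each arc with constant $g$ ends with one of them. The ratio
\[
\Bigl(\frac{\phi_0'}{\xi_0'}\Bigr)^2=\frac{g+h(\phi_0)}{f(\xi_0)-g}
\]
is strictly increasing in $g$, so different classes give different lines.

Thus each arc may be followed by exactly $4|I|-2$ arcs, among which are at least two of every class. The transition matrix has constant row sums, so its spectral radius is $4|I|-2$. Every finite sequence of classes occurs, and by compactness so does every element of $I^\Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
(i) Let $\mathcal R$ be the set of rationals given by Proposition~\ref{p:miss}, with the finitely many values excluded by Proposition~\ref{p:nd} removed. Lemma~\ref{l:dir} applies to all its finite subsets.

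\medskip
(ii) We may take $\xi_0>0$. For $E\ge0$ the function $f$ increases on $[0,\xi_0]$, and $f''(0)>0$. So the equation $f(\xi)=f(0)+y^2$ defines an analytic diffeomorphism $\xi=\Xi(y)$ from an interval $[0,y_0]$ onto $[0,\xi_0]$.

Put $g=f(0)+b^2$ with $0<b<y_0$, and leave $A$ with $\xi'<0<\phi'$. By (F1), $\phi$ rotates, and its period $T_2$ is analytic and positive at $b=0$. The coordinate $\xi$ decreases to $\Xi(b)>0$ and then returns to $\xi_0$, at the time
\[
t_1=\sqrt2\int_0^{\operatorname{arccosh}(y_0/b)}\Xi'(b\cosh u)\,du .
\]
As $b\to0$, $t_1$ tends to infinity and is $O(\log b^{-1})$. Moreover
\[
\frac b{\sqrt2}\frac{dt_1}{db}=\int_b^{y_0}\frac{y\,\Xi''(y)\,dy}{\sqrt{y^2-b^2}}-\frac{y_0\,\Xi'(y_0)}{\sqrt{y_0^2-b^2}}\ \longrightarrow\ -\Xi'(0)<0 .
\]
Hence $t_1/T_2\to\infty$, and this quotient has negative derivative for small $b$. For every large integer $k$, the equation $t_1=kT_2$ therefore has a solution satisfying \eqref{nd}.

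Between its end points the corresponding orbit has $0<\xi<\xi_0$, so it meets none of the centres. It is a nondegenerate collision arc. All these arcs leave $A$ with $\xi'\phi'<0$ and arrive at $A$ with $\xi'\phi'>0$. So each may follow itself and every other.

\medskip
(iii) If $E<W(C)$, no solution of energy $E$ passes through $C$. If $E=W(C)$, the velocity at $C$ is zero and the direction cannot change.

It remains to consider $E\ge0$ and $\xi_0=0$. Here $f'(\xi)$ has the sign of $\xi$. If $\xi'(0)\ne0$, then $|\xi|$ increases for all positive times. If $\xi'(0)=0$, then $\xi\equiv0$ and, by (F1), $\phi$ is strictly monotone, so the orbit reaches a primary before it can return to $C$. In both cases there is no collision arc.

The last assertion of the theorem follows from Theorem~\ref{t:shadow}.\qed

\subsection{Proof of Theorem~\ref{t:classes}}
Now $\delta=0$. Fix $q=m/n\in I$. In the domain
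\[
-\mu<E\le0,\qquad 0<g<\mu+E ,
\]
the coordinate $\phi$ rotates. The formulae of Lemma~\ref{l:twist} define $T_1,T_2$ as analytic functions there, including at $E=0$, and $\partial_g(T_2/T_1)<0$.

As $g\to0$ we have $T_2/T_1\to\infty$. If $E\ge-\mu/2$ and $g\to\mu+E$, then $T_2/T_1\to0$, because the radicand in $\mathcal T(\mu)$ acquires a multiple zero at $s^2=\mu+2E$. So the equation $T_2=qT_1$ defines an analytic function $g_q(E)$ on a maximal interval $(E_q,0]$, with $-\mu\le E_q<-\mu/2$.

As $E\to E_q$ we have $\mu+E-g_q(E)\to0$. Otherwise the graph of $g_q$ would accumulate at a point of the domain, and the implicit function theorem would extend it. Since $f(0)=\mu+E$ and $f(\xi)-f(0)\le(\mu+2E)(\cosh\xi-1)$, we conclude that
\begin{equation}\label{amp}
\max_\tau|X(\tau)|\to0\qquad\text{as }E\to E_q .
\end{equation}

For small $|E|$ the value $g_q(E)$ is regular, because $0<g_q(0)<\mu\le\mu\cosh\xi_0$. Along the curve $g=g_q(E)$, the functions $T_1,T_2,P$ are analytic on all of $(E_q,0]$, and $Q$ is analytic near $E=0$.

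\medskip
\emph{The case $\xi_0\ne0$.} Suppose that $Q+jP=cT_1$ identically near $E=0$, for some constants $j,c$. Then $X(cT_1-jP)=\xi_0$ for small $E<0$. By analyticity this holds on all of $(E_q,0)$, contrary to \eqref{amp}. So $(Q+jP)/T_1$ is analytic and non-constant near $E=0$. It follows that, for all sufficiently small $E<0$,
\begin{equation}\label{nonres}
Q+jP\notin\frac{T_1}{4n}\Z,\qquad j=0,\pm1 .
\end{equation}
By \eqref{hit}, the four solutions miss the primaries.

A return of \eqref{four} at a time in $\mp2Q+\frac12T_1\Z$ would also lie in $\{0,-2P\}+T_2\Z$, and would violate \eqref{nonres}. So by \eqref{ret}, every return of any of the four solutions at a positive time has $t_1=\frac12kT_1$ with $k\ge1$. Thus $dt_1/dg>0$. On the other hand, $t_2$ is the integral of $(2(g+h))^{-1/2}$ over a fixed interval, so $dt_2/dg<0$. Condition \eqref{nd} holds.

\medskip
\emph{The case $\xi_0=0$.} Take $\phi_0\in(0,\pi)$. Here $Q=0$, so again $t_1=\frac12kT_1$ and \eqref{nd} holds. By \eqref{hit}, a primary is met if and only if $2mP/T_2\in\Z$.

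The quotient $P/T_2$ is an analytic function of $\beta=-E/g$ alone, and its derivative at $\beta=0$ is $-\sin(2\phi_0)/(16\pi)$. If $\phi_0\ne\pi/2$, the primaries are therefore missed for all sufficiently small $E<0$. If $\phi_0=\pi/2$, that is $C=(0,0)$, then $P=T_2/4$, and the primaries are missed exactly when $m$ is odd.

\medskip
Since $I$ is finite, Lemma~\ref{l:dir} now gives the first assertion.

Finally let $C=(0,0)$, let $m$ be even, and let $E<0$ be arbitrary. An orbit of class $q$ through $C$ has $0<g<\mu+E$, so $\phi$ rotates. Put $T=mT_1=nT_2$. The orbit is at $C$ only at times in $\frac12T_1\Z\cap\frac12T_2\Z=\frac12T\Z$. Since $m$ is even and $n$ is odd, at time $T/4$ it has $\xi=0$ and $\phi\in\pi\Z$. So it hits a primary before returning to $C$, and there is no collision arc of class $q$.\qed

\appendix
\section{Shadowing with parameters}\label{a:shadow}
We prove Theorem~\ref{t:shadow}. The scheme is that of \cite{BM1,BM2}. For the passage near $C$ we use Shilnikov's boundary value problem \cite{Sh}, as in \cite{BN2}. All estimates are uniform for $p$ near $p_0$.

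\paragraph{Coordinates near $C$.}
Make the Levi-Civita substitution $z=C+u^2$, $\dot z=v/(2\bar u)$, $dt=4|u|^2ds$. The level $\{H_\eps=E\}$ becomes the level $\{\mathcal K=4\eps\}$ of
\[
\mathcal K=\tfrac12|v|^2+4|u|^2\bigl(W(C+u^2)-E\bigr).
\]
This Hamiltonian does not depend on $\eps$. The origin is a hyperbolic equilibrium with double eigenvalues $\pm\lambda$, where $\lambda^2=8(E-W(C))$.

Straightening its unstable and stable manifolds, we obtain coordinates $\zeta_\pm=\frac12(u\pm v/\lambda)+O_3\in\R^2$, odd in $(u,v)$ and smooth in $p$, in which
\[
\frac{d\zeta_\pm}{ds}=(\pm\lambda+A_\pm(\zeta))\zeta_\pm,\qquad \mathcal K=-2\lambda^2\langle\zeta_+,(1+R(\zeta))\zeta_-\rangle .
\]
Here $A_\pm$ and $R$ are smooth matrices vanishing at $0$.

For small $r>0$, let $\Sigma_\pm$ be the part of $\{\mathcal K=4\eps,\ |\zeta_\pm|=r\}$ where $\zeta_\mp$ is small. On $\Sigma_\pm$ we use coordinates $(\theta_\pm,\ell_\pm)$ given by
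\[
\zeta_\pm=re^{i\theta_\pm},\qquad \ell_\pm=\langle\zeta_\mp,ie^{i\theta_\pm}\rangle .
\]
They are smooth up to $\eps=0$. In the original phase space $\theta_\pm$ is defined modulo $\pi$. For $\eps=0$, the curve $\ell_+=0$ consists of the orbits coming from $C$, and the curve $\ell_-=0$ of the orbits going to $C$.

The arc $\gamma_k$ crosses $\Sigma_+$ at a point $(\theta_+^k,0)$ and $\Sigma_-$ at a point $(\theta_-^k,0)$. As $r\to0$, the vectors $e^{2i\theta_+^k}$ and $-e^{2i\theta_-^k}$ tend to the directions of its initial and final velocities. If $\gamma_{k'}$ may follow $\gamma_k$, then $\theta_+^{k'}-\theta_-^k$ therefore stays away from $\frac\pi2\Z$. Choosing suitable representatives modulo $\pi$, we get
\begin{equation}\label{angle}
-1+\kappa\le\cos(\theta_+-\theta_-)\le-\kappa
\end{equation}
for $(\theta_-,\theta_+)$ near $(\theta_-^k,\theta_+^{k'})$, with $\kappa>0$ independent of $r$.

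\paragraph{The passage near $C$.}
Given $S>0$ and $|b_\pm|\le2r$, we seek a solution with $\zeta_-(0)=b_-$ and $\zeta_+(S)=b_+$. The functions $Z_-=e^{\lambda s}\zeta_-$ and $Z_+=e^{\lambda(S-s)}\zeta_+$ must satisfy
\[
Z_-(s)=b_-+\int_0^sA_-(\zeta)Z_-,\qquad Z_+(s)=b_+-\int_s^SA_+(\zeta)Z_+ .
\]
On the ball $\sup|Z_\pm|\le3r$ we have $\int_0^S|\zeta|=O(r)$, uniformly in $S$. So the right-hand side is a contraction with constant $O(r)$. Its fixed point is smooth in $(b,S)$, and
\[
Z_\pm=b_\pm+O(r^2),\qquad \partial Z/\partial b=\mathrm{Id}+O(r).
\]

Prolonging a solution forwards changes $(b_+,S)$ but not $\zeta_+(0)$. Prolonging it backwards changes $(b_-,S)$ but not the final value $\zeta_-(S)$. Differentiating these two identities gives the derivatives of the end values with respect to $S$:
\[
\partial_S[\zeta_+(0)]=-\lambda e^{-\lambda S}(b_++O(r^2)),\qquad \partial_S[\zeta_-(S)]=-\lambda e^{-\lambda S}(b_-+O(r^2)).
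\]
Evaluating $\mathcal K$ at $s=0$, we find $\partial_b\mathcal K=O(e^{-\lambda S})$ and
\begin{align*}
\mathcal K&=-2\lambda^2e^{-\lambda S}\bigl(\langle b_+,b_-\rangle+O(r^3)\bigr),\\
\partial_S\mathcal K&=2\lambda^3e^{-\lambda S}\bigl(\langle b_+,b_-\rangle+O(r^3)\bigr).
\end{align*}

Take $b_\pm=re^{i\theta_\pm}$ subject to \eqref{angle}, and fix $r$ small in terms of $\kappa$ and of the arcs. Constants may depend on $r$ from now on. For small $\eps>0$ the equation $\mathcal K=4\eps$ has a unique solution $S(b)$. It satisfies $e^{-\lambda S}\asymp\eps$ and $\partial_bS=O(1)$. Hence the passage from $\Sigma_-$ to $\Sigma_+$ is described by
\begin{equation}\label{inner}
(\ell_-,\ell_+)=\Psi(\theta_-,\theta_+),\qquad \|\Psi\|_{C^1}=O(\eps).
\end{equation}

During the passage $|\zeta_+||\zeta_-|\asymp\eps$. By the left inequality in \eqref{angle}, $|u|\asymp|\zeta_+|+|\zeta_-|$. So $|z-C|=|u|^2$ is at least of order $\eps$, and it is exactly of that order at $s=S/2$. The physical duration $\int4|u|^2ds$ is bounded.

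\paragraph{The passage along an arc.}
Between $\Sigma_+$ and $\Sigma_-$ the arc $\gamma_k$ stays away from the three centres. The flow near it defines a map $(\theta_+,\ell_+)\mapsto(\theta_-,\ell_-)$, smooth in $(p,\eps)$ up to $\eps=0$.

Nondegeneracy says that the surface swept out by the orbits leaving $C$ is transverse, in the energy level, to the circle of velocities over $C$. Equivalently, it is transverse to the surface swept out by the orbits arriving at $C$. This means that $\partial\ell_-/\partial\theta_+\ne0$. By the implicit function theorem the map can be written as
\begin{equation}\label{outer}
(\theta_+,\theta_-)=\Theta_k(\ell_+,\ell_-;p,\eps),
\end{equation}
with $\Theta_k$ smooth.

\paragraph{Gluing.}
Given a chain $(\gamma_{k_i})$, we seek angles $\theta_{\pm,i}$ near $\theta_\pm^{k_i}$ such that
\begin{align*}
(\ell_{-,i},\ell_{+,i+1})&=\Psi(\theta_{-,i},\theta_{+,i+1}),\\
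(\theta_{+,i},\theta_{-,i})&=\Theta_{k_i}(\ell_{+,i},\ell_{-,i};p,\eps).
\end{align*}
Substituting the first line into the second gives a contraction in the supremum norm, with constant $O(\eps)$. Its fixed point is $O(\eps)$-close to the angles of the arcs continued to $p$, and it defines a trajectory. Each equation involves only neighbouring indices, so the fixed point depends continuously on the chain in the product topology. Different arcs have different $\theta_+^k$. We thus obtain a conjugacy between the shift and the Poincar\'e map on a compact subset of $\Sigma_+$.

Let $t_i$ be the midpoints $s=S/2$ of the passages near $C$. Outside these passages the trajectory is $O(\eps)$-close to the arcs, by smooth dependence. For $0\le s\le S/2$, compare it with the final part $(0,\zeta_-^*(s))$ of the arc. Gronwall's inequality, applied to the equation for $Z_-$, gives
\[
|\zeta_--\zeta_-^*|=O\bigl(e^{-\lambda s}(\eps+|\zeta_+|)\bigr)=O(\eps).
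\]
Hence $|u-u^*|=O(\eps+|\zeta_+|)$ and $|u+u^*|=O(|\zeta_-|)$, so that $|z-z^*|=O(\eps)$. The half $S/2\le s\le S$ is treated in the same way. This proves (i).

\paragraph{Hyperbolicity.}
By \eqref{inner} and \eqref{outer}, there is a constant $c$ such that tangent vectors along these orbits satisfy
\begin{align*}
|d\theta_{+,i}|+|d\theta_{-,i}|&\le c\,(|d\ell_{+,i}|+|d\ell_{-,i}|),\\
|d\ell_{-,i}|+|d\ell_{+,i+1}|&\le c\eps\,(|d\theta_{-,i}|+|d\theta_{+,i+1}|).
\end{align*}
If $|d\ell_{+,i}|\le|d\theta_{+,i}|/(2c)$ and $2c^2\eps\le1$, it follows that
\[
|d\theta_{+,i}|+|d\theta_{-,i}|\le2c^2\eps\,|d\theta_{+,i+1}|,\qquad |d\ell_{+,i+1}|\le2c\eps\,|d\theta_{+,i+1}| .
\]
So for small $\eps$ the cone $|d\ell_+|\le|d\theta_+|/(2c)$ is strictly invariant, and it is expanded by a factor at least $(2c^2\eps)^{-1}$. The Poincar\'e map preserves a smooth area form, so the set is uniformly hyperbolic. By Gronwall's inequality the norm of its differential is at most $e^{O(S)}=\eps^{-O(1)}$. This gives the order of the Lyapunov exponents and proves (ii).\qed

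\section{Entropy of the flow}
We prove Corollary~\ref{c:entropy}. For (i), cover the compact set by finitely many of the neighbourhoods given by Theorems~\ref{t:shadow} and~\ref{t:main}. The return times are bounded by a constant $B$ independent of $p$ and $\eps$. By Abramov's formula the flow has entropy at least $B^{-1}\log N$.

For (ii) we also use the topological theorem of Bolotin, in the form given in \cite[Theorems~2.1 and~3.1]{BK}. For three Newtonian centres it provides a compact collision-free invariant set of positive entropy in each of two cases:
\begin{itemize}
\item[a)] $E>0$;
\item[b)] the centres lie inside a smooth closed disc $D$ on which $E>W+\eps V$, and trajectories of energy $E$ tangent to $\partial D$ stay locally outside the interior of $D$.
\end{itemize}

If $C\notin[C_1,C_2]$, the energies in $[W(C)+\eta,0]$ are covered by (i), and the positive ones by (a).

If $C\in[C_1,C_2]$, then (i) covers $[W(C)+\eta,-\mu/4]$, and only $-\mu/4\le E\le0$ remains. Take $D=\{\cosh\xi\le3/2\}$. On $D$ we have $f\ge f(0)$, so $E>W$ by (F1). On $\partial D$, with $\xi>0$, the perturbed equation gives
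\[
\xi''=f'(\xi)-\eps\,\partial_\xi(\rho V)\ge\tfrac\mu4\sinh\xi-O(\eps)>0
\]
for small $\eps$, uniformly in $E$. So (b) applies.\qed

\begin{thebibliography}{99}
\bibitem{BC} S.~Baranzini, G.~M.~Canneori, Chaotic phenomena for generalised $N$-centre problems, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2307.09098.
\bibitem{BCT} V.~Barutello, G.~M.~Canneori, S.~Terracini, Symbolic dynamics for the anisotropic $N$-centre problem at negative energies, \emph{Arch. Ration. Mech. Anal.} 242 (2021); arXiv:2102.07866.
\bibitem{Bol} S.~V.~Bolotin, Nonintegrability of the $n$-center problem for $n>2$, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1984), no.~3, 65--68.
\bibitem{BK} S.~V.~Bolotin, V.~V.~Kozlov, Topological approach to the generalized $n$-centre problem, \emph{Russian Math. Surveys} 72 (2017), 451--478; theorem numbers refer to arXiv:1705.04671.
\bibitem{BM1} S.~V.~Bolotin, R.~S.~MacKay, Periodic and chaotic trajectories of the second species for the $n$-centre problem, \emph{Celest. Mech. Dyn. Astron.} 77 (2000), 49--75.
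\bibitem{BM2} S.~V.~Bolotin, R.~S.~MacKay, Nonplanar second species periodic and chaotic trajectories for the circular restricted three-body problem, \emph{Celest. Mech. Dyn. Astron.} 94 (2006), 433--449.
\bibitem{BN1} S.~V.~Bolotin, P.~Negrini, Chaotic behavior in the 3-center problem, \emph{J. Differential Equations} 190 (2003), 539--558.
\bibitem{BN2} S.~V.~Bolotin, P.~Negrini, Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system, \emph{Regul. Chaotic Dyn.} 18 (2013); arXiv:1308.4604.
\bibitem{Di} L.~Dimare, Chaotic quasi-collision trajectories in the 3-centre problem, arXiv:0911.3557 (2009).
\bibitem{DM} H.~R.~Dullin, R.~Montgomery, Syzygies in the two center problem, \emph{Nonlinearity} 29 (2016); arXiv:1509.05220.
\bibitem{Ja} V.~Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24 (1926), 500--518.
\bibitem{KK} M.~Klein, A.~Knauf, \emph{Classical Planar Scattering by Coulombic Potentials}, Springer, 1992.
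\bibitem{Pi} G.~Pinzari, Proof of a conjecture by H.~Dullin and R.~Montgomery, arXiv:2209.07097 (2022).
\bibitem{Sh} L.~P.~Shilnikov, On a Poincar\'e--Birkhoff problem, \emph{Math. USSR Sb.} 3 (1967), 353--371.
\bibitem{ST} N.~Soave, S.~Terracini, Symbolic dynamics for the $N$-centre problem at negative energies, \emph{Discrete Contin. Dyn. Syst.} 32 (2012); arXiv:1201.0280, with an addendum, arXiv:1207.5380.
\bibitem{SZ} C.~D.~Sogge, S.~Zelditch, Riemannian manifolds with maximal eigenfunction growth, \emph{Duke Math. J.} 114 (2002), 387--437.
\end{thebibliography}
\end{document}
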